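\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{tlemma}{Technical Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}{Notation}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}

\begin{document}

\title[A pathwise construction for the NLS with jump noise]{A pathwise construction for the nonlinear Schr\"odinger equation driven by jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

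\begin{abstract}
We give a short proof of the existence theorem of de Bouard and Hausenblas for the defocusing, energy subcritical equation
\[
i\,du-\Delta u\,dt+\lambda|u|^{\alpha-1}u\,dt=\int_Z u\,g(z)\,\tilde\eta(dz,dt)+\int_Z u\,h(z)\,\nu(dz)\,dt ,
\]
where $\eta$ is a Poisson random measure whose intensity $\nu$ may be infinite. Under their hypothesis the noise acts through a process of finite variation. We first alternate the deterministic flow with the explicit flow of the noise, and then show that this scheme converges path by path. The solution is strong and unique, and its moments are bounded by means of the exponential formula for Poisson measures. Two of the original moment estimates are false as stated. We prove corrected versions and show by examples that each correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem on $\R^d$
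\begin{equation}\label{eq}
\left\{
\begin{aligned}
&i\,du(t,x)-\Delta u(t,x)\,dt+\lambda|u(t,x)|^{\alpha-1}u(t,x)\,dt\\
&\qquad=\int_Z u(t-,x)\,g(z(x))\,\tilde\eta(dz,dt)+\int_Z u(t,x)\,h(z(x))\,\nu(dz)\,dt,\\
&u(0)=u_0 .
\end{aligned}\right.
\end{equation}
Here $\lambda>0$, $\alpha\ge1$, $g,h:\R\to\mathbb C$, and $\eta$ is a Poisson random measure with intensity $\nu$ on a space $Z$ of real functions. De Bouard and Hausenblas \cite[Theorem 2.7]{dBH} obtained martingale solutions of \eqref{eq}. Our purpose is to reach this result without stochastic calculus and without compactness.

In fiber optics the deterministic equation governs the envelope of a pulse, and a multiplicative jump stands for a sudden gain or change of phase at a random point of the fiber. Models with isolated jumps were studied by Villarroel and Montero \cite{VM}.

For Wiener noise, the theory in the energy space is due to de Bouard and Debussche \cite{dBD} and to Barbu, R\"ockner and Zhang \cite{BRZ}. For jump noise, the argument of \cite{dBH} starts from the compound Poisson case. It bounds moments by the It\^o formula for a regularized Hamiltonian and the Burkholder inequality, and it removes the cut-off of small jumps by tightness and a Skorokhod representation. Pathwise uniqueness and strong solutions were treated afterwards in \cite{dBHO}, through a Yamada--Watanabe theorem. For noise of Marcus type, \cite{BHM} uses Galerkin approximation and compactness, while \cite{BLZ} (in $L^2$) and \cite{LXYZ} (energy critical) use stochastic Strichartz estimates.

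Our starting point is that the condition $|g'(\xi)|\le C_g|\xi|$, imposed in both \cite{dBH} and \cite{dBHO}, makes $g$ vanish to second order at $0$. The second moment of $\nu$ therefore controls the \emph{first} moment of $g(z)$ in $W^{1}_\infty$. There may be infinitely many jumps, but they are summable. Without the Schr\"odinger part, \eqref{eq} is then solved by an absolutely convergent product, the exponential of Dol\'eans-Dade \cite{DD}. We alternate multiplication by this product with the deterministic flow. The flow conserves mass and energy, and a multiplication changes them at most by an explicit factor, so the a priori bounds are immediate. One Strichartz estimate for differences then gives both convergence and uniqueness.

The tools are not new. The splitting into the full deterministic flow and the exact flow of the noise is used as a numerical method for Wiener noise by Cui, Hong, Liu and Zhou \cite{CHLZ}; see also \cite{Liu}. Estimating differences in Strichartz norms without derivatives, on bounded sets of $H^1$, is the method of Kato \cite{Kato}. What we add is the reduction to finite variation and the resulting proof.

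\begin{notation}
We write $|\cdot|_r$ for the norm of $L^r=L^r(\R^d)$ and $r'$ for the conjugate exponent. We put $H^\gamma=H^\gamma_2(\R^d)$, with $|v|_{H^1}^2=|v|_2^2+|\nabla v|_2^2$. The space $Y=W^1_\infty(\R^d)$ of bounded Lipschitz functions carries the norm $|\ell|_Y=|\ell|_\infty+|\nabla\ell|_\infty$. By the Leibniz rule it is a Banach algebra, and
\begin{equation}\label{mult}
|\ell v|_{H^1}\le|\ell|_Y|v|_{H^1}.
\end{equation}
Throughout, $p=\alpha+1$, $F(v)=|v|^{\alpha-1}v$ and $\CT(t)=e^{-it\Delta}$. We set $2^*=2d/(d-2)$ if $d>2$ and $2^*=\infty$ otherwise.
\end{notation}

\section{Preliminaries and main result}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ be a filtered probability space satisfying the usual conditions. Let $Z\hookrightarrow L^2$ be a Banach space of real functions and $\nu$ a L\'evy measure on $Z$. Let $\eta$ be a time homogeneous $(\mathcal F_t)$-Poisson random measure with intensity $\nu$, and $\tilde\eta(dz,dt)=\eta(dz,dt)-\nu(dz)\,dt$. We put $G(z)=g\circ z$ and $H(z)=h\circ z$. These depend only on the image of $z$ in the separable space $L^2$, so we may write $\eta=\sum_j\delta_{(z_j,s_j)}$, where the times $s_j>0$ are a.s.\ distinct.

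\begin{definition}\label{def}
Let $E$ be one of the spaces $H^\gamma$. An adapted process $u$ with c\`adl\`ag paths in $E$ is an \emph{$E$-valued mild solution} of \eqref{eq} if, a.s.\ for all $t\ge0$,
\begin{equation}\label{square}
\int_0^t\!\!\int_Z|\CT(t-s)[u(s)G(z)]|_2^2\,\nu(dz)\,ds<\infty
\end{equation}
and the following identity holds, each term belonging to $E$:
\begin{equation}\label{mild}
\begin{split}
u(t)={}&\CT(t)u_0+i\lambda\int_0^t\CT(t-s)F(u(s))\,ds-i\int_0^t\!\!\int_Z\CT(t-s)[u(s-)G(z)]\,\tilde\eta(dz,ds)\\
&-i\int_0^t\!\!\int_Z\CT(t-s)[u(s)H(z)]\,\nu(dz)\,ds .
\end{split}
\end{equation}
A \emph{martingale solution} is a mild solution on some filtered probability space carrying such an $\eta$.
\end{definition}

The three hypotheses below are those of \cite{dBH}.

\begin{hypo}\label{H1}
\begin{itemize}
\item[(i)] $Z\hookrightarrow Y$.
\item[(ii)] The following moments are finite:
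\[
C_0=\int_Z|z|_\infty^2\,d\nu,\quad C_1=\int_Z|z|_Y^2\,d\nu,\quad C_2=\int_Z|xz|_\infty^2\,d\nu,\quad C_3=\int_Z|z|_\infty^4\,d\nu .
\]
\item[(iii)] $|g(\xi)|,|g'(\xi)|\le C_g|\xi|$ and $|h(\xi)|,|h'(\xi)|\le C_h|\xi|$ for all $\xi\in\R$. In particular $g(0)=h(0)=0$.
\end{itemize}
\end{hypo}

\begin{hypo}\label{H2}
$\Im g=\Im h$ and $|1-ig|=1$ on $\R$.
\end{hypo}

\begin{hypo}\label{H3}
$2\Im h+|g|^2=0$ on $\R$.
\end{hypo}

The mass and the energy are
\[
\CE(v)=|v|_2^2,\qquad \CH(v)=\frac12|\nabla v|_2^2+\frac\lambda p|v|_p^p .
\]
We shall also refer to one further moment, which is allowed to be infinite:
\[
C_4=\int_Z\big(|G(z)|_Y^2+|G(z)|_\infty^{\alpha+1}\big)\,\nu(dz).
\]

\begin{theorem}\label{main}
Assume Hypothesis \ref{H1}. Let $\lambda>0$ and $1\le\alpha<\infty$, with $\alpha<1+4/(d-2)$ if $d>2$. Let $u_0\in H^1$ with $xu_0\in L^2$. Then on the given probability space there is a process $u$ which is an $H^\gamma$-valued mild solution of \eqref{eq} for every $\gamma<1$. In particular it is a martingale solution. Its paths are a.s.\ bounded in $H^1$ on bounded intervals, and it is the only $L^2$-valued mild solution with this property. For every $T>0$ the following estimates hold.
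\begin{enumerate}
\item With $C=C(T,C_0,C_g,C_h)$,
\[
\E\sup_{t\le T}|u(t)|_2^2\le C\,|u_0|_2^2 .
\]
\item If $C_4<\infty$, then with $C=C(T,\alpha,C_1,C_4,C_g,C_h)$,
\[
\E\sup_{t\le T}\CH(u(t))\le C\,\big(\CH(u_0)+\CE(u_0)\big).
\]
\item If $C_4<\infty$, then with $C=C(T,\alpha,C_1,C_4,C_g,C_h)$,
\[
\E\sup_{t\le T}|xu(t)|_2^2\le C\,\big(|xu_0|_2^2+\CH(u_0)\big).
\]
\end{enumerate}
Without any condition on $C_4$, estimates (2) and (3) hold after the supremum and the right-hand side are raised to the power $\theta=\min\{\frac12,\frac4{\alpha+1}\}$, with $C=C(T,\alpha,C_1,C_3,C_g,C_h)$. In addition,
\begin{enumerate}
\setcounter{enumi}{3}
\item under Hypothesis \ref{H2}, a.s.\ $|u(t)|_2^2=|u_0|_2^2$ for all $t\ge0$;
\item under Hypothesis \ref{H3}, $\E|u(t)|_2^2=|u_0|_2^2$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
Existence and items (1), (4), (5) contain the corresponding assertions of \cite[Theorem 2.7]{dBH}, under the same hypotheses. Items (2) and (3) are stated there without the condition $C_4<\infty$, and with right-hand sides $C(1+\CH(u_0))$ and $C(1+|xu_0|_2^2)$. We do not prove these two statements, because they are false. Appendix \ref{app} shows that none of the following can be dropped: the term $\CH(u_0)$ in (3), the term $\CE(u_0)$ in (2), and either half of $C_4$. The first of these terms is already present in \cite[Technical Lemma 4.1]{dBH}.

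The condition $C_4<\infty$ follows from Hypothesis \ref{H1} if $|z|_\infty$ is bounded on the support of $\nu$. It also follows if $g'$ is bounded and either $g$ is bounded or $\alpha\le3$.

In \cite{dBH} the norm in \eqref{square} carries no subscript and may be read as that of $E$. If $C_4<\infty$, our solution satisfies \eqref{square} even with the $H^1$ norm. If $C_4=\infty$, that reading can exclude every solution (Example \ref{exC}). In all cases the stochastic integral in \eqref{mild} converges absolutely in $H^1$.
\end{remark}

\begin{remark}
The proof relies on the bound for $g'$ in Hypothesis \ref{H1}(iii). It does not cover coefficients with $g'(0)\ne0$ driven by noise of infinite variation, which that hypothesis excludes.
\end{remark}

Section \ref{det} recalls the two deterministic results that we use. Section \ref{scheme} defines the scheme and bounds it, and Section \ref{proof} proves Theorem \ref{main}. The Appendix serves only to justify Remark \ref{compare}.

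\section{Deterministic preliminaries}\label{det}

The assumption on $\alpha$ means that $2\le p<2^*$. Fix $r\in(p,2^*)$, and define $q,\rho\in(2,\infty]$ by $\frac2q=\frac d2-\frac dp$ and $\frac2\rho=\frac d2-\frac dr$. We put
\[
\|w\|_t=\sup_{s\le t}|w(s)|_2+|w|_{L^\rho(0,t;L^r)} .
\]
By the Gagliardo--Nirenberg inequality, a sequence that is bounded in $H^1$ and tends to $0$ in $L^2$, both uniformly on $[0,T]$, tends to $0$ for $\|\cdot\|_T$.

\begin{proposition}[Strichartz estimates, {\cite[Theorem 2.3.3]{Caz}}]\label{str}
There is a constant $C$, independent of $t$, such that
\[
\|\CT(\cdot)v\|_t\le C|v|_2,\qquad
\Big\|\int_0^\cdot\CT(\cdot-s)f(s)\,ds\Big\|_t\le C|f|_{L^{q'}(0,t;L^{p'})}.
\]
\end{proposition}

H\"older's inequality gives $|F(u)-F(v)|_{p'}\le C(|u|_p+|v|_p)^{\alpha-1}|u-v|_p$. Moreover $H^1\hookrightarrow L^p$ and $q'<2$. Hence, if $u$ and $v$ are bounded by $R$ in $H^1$ on $[0,T]$, then
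\begin{equation}\label{nonlin}
\Big\|\int_0^\cdot\CT(\cdot-s)\big[F(u(s))-F(v(s))\big]ds\Big\|_t\le C_{R,T}\,|u-v|_{L^2(0,t;L^p)},\qquad t\le T .
\end{equation}

\begin{proposition}[The flow without noise, {\cite[Theorem 4.4.1, Corollary 6.1.2, Proposition 6.5.1]{Caz}}]\label{flow}
For $v\in H^1$ the equation
\[
w(t)=\CT(t)v+i\lambda\int_0^t\CT(t-s)F(w(s))\,ds
\]
has a unique solution $w(t)=S(t)v$ in $C(\R;H^1)\cap C^1(\R;H^{-1})$. The maps $S(t)$ are continuous on $H^1$ and preserve $\CE$ and $\CH$. If $xv\in L^2$, then $xw\in C(\R;L^2)$ and $\frac d{dt}|xw|_2^2=-4\Im\int\bar w\,x\cdot\nabla w\,dx$.
\end{proposition}

The sign convention of \cite{Caz} differs from ours by complex conjugation. The last identity and the Cauchy--Schwarz inequality yield
\begin{equation}\label{virial}
|xS(t)v|_2\le|xv|_2+2t\sqrt{2\CH(v)},\qquad t\ge0 .
\end{equation}
If $|v|_{H^1}\le R$, the conservation laws bound $S(t)v$ in $H^1$, and the equation bounds its time derivative in $H^{-1}$. The same is true of $\CT(t)v$. Since $|f|_2^2\le|f|_{H^{-1}}|f|_{H^1}$, it follows that
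\begin{equation}\label{holder}
|S(t)v-v|_2\le C_R\sqrt t,\qquad|\CT(t)v-v|_2\le C\sqrt t\,|v|_{H^1}.
\end{equation}

\section{The splitting scheme and its bounds}\label{scheme}

Integrating the bound for $g'$ gives $|g(\xi)|\le\frac12C_g\xi^2$. Also $|\nabla G(z)|_\infty\le C_g|z|_\infty|\nabla z|_\infty$, and the same holds for $h$. Therefore
\begin{equation}\label{key}
\begin{aligned}
\int_Z\big(|G(z)|_\infty+|H(z)|_\infty\big)\,d\nu&\le\tfrac12(C_g+C_h)C_0,\\
\int_Z\big(|G(z)|_Y+|H(z)|_Y\big)\,d\nu&\le(C_g+C_h)C_1 .
\end{aligned}
\end{equation}
Put $\ell_j=-iG(z_j)$ and $b=i\int_Z(G(z)-H(z))\,\nu(dz)\in Y$, the integral being taken pointwise in $x$. Let
\[
L(t)=bt+\sum_{s_j\le t}\ell_j,\qquad V(t)=|b|_Y\,t+\sum_{s_j\le t}|\ell_j|_Y .
\]
By \eqref{key}, $\E V(t)<\infty$. We discard a null set so that $V(t)<\infty$ for all $t$. Integrals against $dL$ are Stieltjes integrals, for instance
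\[
\int_{(0,t]}\CT(t-s)[f(s)\,dL(s)]=\int_0^t\CT(t-s)[f(s)b]\,ds+\sum_{s_j\le t}\CT(t-s_j)[f(s_j)\ell_j].
\]

Let $u$ be adapted, c\`adl\`ag in $L^2$ and locally bounded in $H^1$. By \eqref{mult} and \eqref{key}, the last two integrands in \eqref{mild} are absolutely integrable in $H^1$ against $\nu(dz)\,ds$. The integral against $\tilde\eta$ is then the difference of the integrals against $\eta$ and $\nu(dz)\,ds$; see \cite[Section II.3]{IW}. For such $u$, equation \eqref{mild} is thus the pathwise equation $u=\Phi(u)$, where
\begin{equation}\label{Phi}
\Phi(u)(t)=\CT(t)u_0+i\lambda\int_0^t\CT(t-s)F(u(s))\,ds+\int_{(0,t]}\CT(t-s)[u(s-)\,dL(s)] .
\end{equation}

The noise alone acts between times $s$ and $t$ as multiplication by
\[
M(s,t)=e^{b(t-s)}\prod_{s<s_j\le t}(1+\ell_j).
\]
The product converges in $Y$, and
\begin{equation}\label{dol}
M(s,t)-1=\int_{(s,t]}M(s,\sigma-)\,dL(\sigma),\qquad|M(s,t)-1|_Y\le e^{V(t)-V(s)}-1 .
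\end{equation}
For finitely many jumps the identity follows by differentiating between the jumps. The general case follows by dominated convergence.

For $n\ge1$ let $t_k=k/n$. We define the scheme by $u_n(0)=u_0$ and
\begin{equation}\label{split}
w_n(t)=S(t-t_k)u_n(t_k),\qquad u_n(t)=M(t_k,t)\,w_n(t),\qquad t_k<t\le t_{k+1}.
\end{equation}
The process $u_n$ is adapted and c\`adl\`ag in $H^1$. To bound it we use the functional
\[
\CK(v)=\CH(v)+\tfrac12\CE(v)=\tfrac12|v|_{H^1}^2+\tfrac\lambda p|v|_p^p
\]
and the increasing processes
\[
P(t)=e^{2|b|_\infty t}\prod_{s_j\le t}(1+|G(z_j)|_\infty)^2,\qquad
Q(t)=e^{p|b|_Yt}\prod_{s_j\le t}\kappa(z_j),
\]
where $\kappa(z)=\max\{(1+|G(z)|_Y)^2,(1+|G(z)|_\infty)^p\}$. Both are finite, since $P\le Q\le e^{pV}$.

\begin{tlemma}\label{bounds}
For all $n$ and $t$, both $v=u_n(t)$ and $v=w_n(t)$ satisfy
\begin{equation}\label{apriori}
\begin{gathered}
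\CE(v)\le P(t)\CE(u_0),\qquad\CK(v)\le Q(t)\CK(u_0),\\
|xv|_2\le Q(t)^{1/2}\big(|xu_0|_2+2t\sqrt{2\CK(u_0)}\big).
\end{gathered}
\end{equation}
The quantities $\E P(T)$, $\E Q(T)^\theta$ and, if $C_4<\infty$, $\E Q(T)$ are bounded by constants of the forms given in Theorem \ref{main}. Under Hypothesis \ref{H2} we have $\CE(u_n(t))=\CE(u_0)$, and under Hypothesis \ref{H3} we have $\E\,\CE(u_n(t))=\CE(u_0)$.
\end{tlemma}

\begin{proof}
By the definitions of $P$ and $Q$,
\[
|M(s,t)|_\infty^2\le\frac{P(t)}{P(s)},\qquad\max\big\{|M(s,t)|_Y^2,\ |M(s,t)|_\infty^p\big\}\le\frac{Q(t)}{Q(s)} .
\]
So multiplication by $M(s,t)$ increases $\CE$ at most by the factor $P(t)/P(s)$. In view of \eqref{mult}, it increases $\CK$ and $|x\,\cdot|_2^2$ at most by the factor $Q(t)/Q(s)$. The flow $S$ preserves $\CE$ and $\CK$ and satisfies \eqref{virial}. Induction on $k$ gives \eqref{apriori}.

For the expectations we use the exponential formula \cite[Chapter 3]{King}: if $f\ge0$ is measurable and $\int_Z|f-1|\,d\nu<\infty$, then
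\begin{equation}\label{camp}
\E\prod_{s<s_j\le t}f(z_j)=\exp\Big((t-s)\int_Z(f-1)\,d\nu\Big).
\end{equation}
Recall that $2\theta\le1$, $p\theta\le4$ and $|G(z)|_\infty\le C_g|z|_\infty$. We have
\begin{align*}
(1+|G(z)|_\infty)^2-1&\le2|G(z)|_\infty+C_g^2|z|_\infty^2,\\
\kappa(z)-1&\le c_p\big(|G(z)|_Y+|G(z)|_Y^2+|G(z)|_\infty^p\big),\\
\kappa(z)^\theta-1&\le c\,\big(|G(z)|_Y+C_g^4|z|_\infty^4\big).
\end{align*}
Together with \eqref{key} and \eqref{camp}, these give the three bounds.

Finally, $\Re b(x)=\int_Z(\Im h-\Im g)(z(x))\,\nu(dz)$. Under Hypothesis \ref{H2} we get $\Re b=0$ and $|1+\ell_j|=1$. Hence $|M(s,t)|=1$ everywhere, and both steps in \eqref{split} preserve the mass. Under Hypothesis \ref{H3}, apply \eqref{camp} for fixed $x$ to $f(z)=|1-ig(z(x))|^2$. Since $|1-ig|^2-1=2\Im g+|g|^2$, we obtain
\[
\E|M(s,t)(x)|^2=\exp\Big((t-s)\int_Z(2\Im h+|g|^2)(z(x))\,\nu(dz)\Big)=1 .
\]
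In \eqref{split}, $w_n(t)$ depends only on the atoms up to time $t_k$, so it is independent of $M(t_k,t)$. By Tonelli's theorem, $\E\,\CE(u_n(t))=\E\,\CE(w_n(t))=\E\,\CE(u_n(t_k))$. Induction on $k$ ends the proof.
\end{proof}

\section{Existence of the solution -- Proof of Theorem \ref{main}}\label{proof}

We first show that approximate solutions of $u=\Phi(u)$ are close to each other, and then that the $u_n$ are approximate solutions. The third step takes the limit and the fourth collects the estimates. In Steps I and II, $\omega$ and $T$ are fixed. There $C$ may depend on $T$, on $V(T)$ and on a bound in $H^1$, but not on $n$.

\medskip\noindent\textbf{Step I.} We prove a stability estimate.

\begin{claim}\label{stab}
Let $u,v:[0,T]\to L^2$ be c\`adl\`ag and bounded by $R$ in $H^1$. Then
\[
\|\Phi(u)-\Phi(v)\|_T\le C\|u-v\|_T,\qquad\|u-v\|_T\le C\,\|(u-\Phi(u))-(v-\Phi(v))\|_T .
\]
\end{claim}

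\begin{proof}
Let $w=u-v$ and $U(t)=t+V(t)$. Since $H^1\hookrightarrow L^r$, we have $\|w\|_T<\infty$. For the nonlinear term in \eqref{Phi} we use \eqref{nonlin}. For the last term we use Minkowski's inequality and the first estimate of Proposition \ref{str}. This gives, for $t\le T$,
\[
\|\Phi(u)-\Phi(v)\|_t\le C|w|_{L^2(0,t;L^p)}+C\int_{(0,t]}|w(s-)|_2\,dV(s).
\]
Since $2\le p<r$, we have $|w|_p\le\delta|w|_r+C_\delta|w|_2$ for every $\delta>0$. Take $\delta$ small, and use $\rho\ge2$ and the Cauchy--Schwarz inequality. Then
\[
\|\Phi(u)-\Phi(v)\|_t\le\tfrac12\|w\|_t+C\Big(\int_{(0,t]}|w(s-)|_2^2\,dU(s)\Big)^{1/2},
\]
which implies the first assertion. If $\varepsilon$ denotes the norm on the right of the second assertion, it also implies
\begin{equation}\label{gron}
|w(t)|_2^2\le\|w\|_t^2\le8\varepsilon^2+C\int_{(0,t]}|w(s-)|_2^2\,dU(s).
\end{equation}
We iterate this inequality, using $\int_{(0,t]}U(s-)^k\,dU(s)\le U(t)^{k+1}/(k+1)$, and obtain Gronwall's bound $|w(t)|_2^2\le8\varepsilon^2e^{CU(T)}$. Inserting it in \eqref{gron} gives $\|w\|_T\le C\varepsilon$.
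\end{proof}

\noindent\textbf{Step II.} By \eqref{apriori}, $u_n$ and $w_n$ are bounded in $H^1$ on $[0,T]$, uniformly in $n$. We show that the scheme is consistent.

\begin{claim}\label{cons}
$\|u_n-\Phi(u_n)\|_T\to0$ as $n\to\infty$.
\end{claim}

\begin{proof}
For $t_k<t\le t_{k+1}$ write $u_n(t)=w_n(t)+(M(t_k,t)-1)w_n(t)$. By Proposition \ref{flow} and \eqref{dol},
\[
u_n(t)=\CT(t-t_k)u_n(t_k)+i\lambda\int_{t_k}^t\CT(t-s)F(w_n(s))\,ds+\int_{(t_k,t]}M(t_k,s-)\,w_n(t)\,dL(s).
\]
For $s>0$ let $(\underline s,\overline s]$ be the grid interval containing $s$. Put $m(s)=M(\underline s,s-)$ and $\sigma=\min\{\overline s,t\}$. Substituting the same formula for $u_n(t_k),\dots,u_n(t_1)$, we find
\[
u_n(t)=\CT(t)u_0+i\lambda\int_0^t\CT(t-s)F(w_n(s))\,ds+\int_{(0,t]}\CT(t-\sigma)[m(s)w_n(\sigma)\,dL(s)].
\]
On the other hand $u_n(s-)=m(s)w_n(s)$. Hence
\[
u_n(t)-\Phi(u_n)(t)=i\lambda\int_0^t\CT(t-s)\big[F(w_n(s))-F(u_n(s))\big]ds+e_n(t),
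\]
where
\[
e_n(t)=\int_{(0,t]}\Big(\CT(t-\sigma)[m(s)w_n(\sigma)\,dL(s)]-\CT(t-s)[m(s)w_n(s)\,dL(s)]\Big).
\]

By \eqref{dol}, $|u_n(s)-w_n(s)|_p\le C(V(s)-V(\underline s))$. This is bounded and tends to $0$ at every continuity point of $V$. By \eqref{nonlin} and dominated convergence, the term containing $F$ tends to $0$ for $\|\cdot\|_T$.

Next, $0\le\sigma-s\le1/n$ and $w_n(\sigma)=S(\sigma-s)w_n(s)$. For $\ell\in Y$, \eqref{mult} and \eqref{holder} therefore give
\begin{align*}
&\big|\CT(t-\sigma)[\ell w_n(\sigma)]-\CT(t-s)[\ell w_n(s)]\big|_2\\
&\qquad\le|\ell|_\infty|w_n(\sigma)-w_n(s)|_2+\big|(\CT(\sigma-s)-1)[\ell w_n(s)]\big|_2\le C|\ell|_Y\,n^{-1/2}.
\end{align*}
As $|m(s)|_Y\le e^{V(T)}$, integration against $dV$ yields $|e_n(t)|_2\le Cn^{-1/2}$. Also $|e_n(t)|_{H^1}\le C$ by \eqref{mult}. Both bounds are uniform in $t\le T$, so $\|e_n\|_T\to0$.
\end{proof}

\noindent\textbf{Step III.} By Claims \ref{stab} and \ref{cons}, $(u_n)$ is a Cauchy sequence for $\|\cdot\|_T$, for every $T$ and every $\omega$ under consideration. Its limit $u$ is adapted and c\`adl\`ag in $L^2$. The functionals in \eqref{apriori} are lower semicontinuous on $L^2$, so \eqref{apriori} holds for $v=u(t)$. In particular $u$ is bounded in $H^1$ on $[0,T]$. By interpolation, $u_n\to u$ in $H^\gamma$ uniformly on $[0,T]$ for each $\gamma<1$, so $u$ is c\`adl\`ag in $H^\gamma$. The first estimate of Claim \ref{stab} gives $\Phi(u_n)\to\Phi(u)$. Hence $u=\Phi(u)$, which is \eqref{mild}.

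The two noise terms in \eqref{mild} belong to $H^1$. The nonlinear term is a Bochner integral in $H^{-1}$, and by the equation its value lies in $H^1$ as well. Condition \eqref{square} holds because $\int_Z|vG(z)|_2^2\,d\nu\le C_g^2C_0|v|_2^2$. Likewise $\int_Z|vG(z)|_{H^1}^2\,d\nu\le C_4|v|_{H^1}^2$, as claimed in Remark \ref{compare}. Thus $u$ is a mild solution. Uniqueness follows from the second estimate of Claim \ref{stab}.

\medskip\noindent\textbf{Step IV.} In \eqref{apriori} with $v=u(t)$, take the supremum over $t\le T$ and then the expectation. The moment bounds of Technical Lemma \ref{bounds} give (1), (2), (3) and the versions with exponent $\theta$. In (3) the mass is removed from the right-hand side by Heisenberg's inequality,
\[
\CE(u_0)\le2|xu_0|_2|\nabla u_0|_2\le|xu_0|_2^2+2\CH(u_0).
\]
Items (4) and (5) hold for $u_n$, and $\CE(u_n(t))\to\CE(u(t))$ with the integrable majorant $P(t)\CE(u_0)$. So they hold for $u$. This completes the proof of Theorem \ref{main}. \qed

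\appendix

\section{The corrections are needed}\label{app}

A martingale solution with the bounds asserted in \cite[Theorem 2.7]{dBH} has paths that are bounded in $H^1$ on bounded intervals. It is therefore the solution of Theorem \ref{main} on its own probability space, and it suffices to test that solution.

In all examples $\nu$ is finite, $Z$ is the closed real span of its support in $L^2\cap Y$, and $h=g$, so that $b=0$. Hypothesis \ref{H1} holds in each case. Let $(\zeta,\tau)$ be the first atom of $\eta$. Then $\zeta$ has law $\nu/\nu(Z)$ and is independent of the exponential time $\tau$, and
\begin{equation}\label{first}
u(\tau)=(1-iG(\zeta))\,S(\tau)u_0 .
\end{equation}
We write $B_R$ for the ball of radius $R$ about $0$, and fix $0\ne\phi\in C_c^\infty(B_{1/2})$.

\begin{example}[The energy in (3)]
Let $g=0$ and $u_0=e^{ik\cdot x}\phi$ with $k\in\R^d$. By Galilean invariance, $|u(T,x)|=|(S(T)\phi)(x+2Tk)|$. Hence
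\[
|xu(T)|_2\ge2T|k|\,|\phi|_2-|xS(T)\phi|_2\to\infty\qquad\text{as }|k|\to\infty,
\]
while $|xu_0|_2$ does not depend on $k$.
\end{example}

In the next two examples $g(\xi)=1-\cos(\xi^2)$. Note that $|1-ig|\le3$, and that $g'\ge1$ on $[1,\frac32]$.

\begin{example}[The mass in (2)]
Let $\alpha>1$ and $R\ge1$. Take $u_0=R^{-d/p}\phi(\cdot/R)$ and $\nu=\delta_z$, where
\[
z(x)=\min\{1+\operatorname{dist}(x_1,\mathbb Z),\ (R+2-|x|)_+\}.
\]
The moments $C_0,C_1,C_3,C_4$ do not depend on $R$. As $R\to\infty$, the energy $\CH(u_0)$ stays bounded because $p<2^*$, while $\mu=|u_0|_2\to\infty$ because $p>2$.

Let $v=S(s)u_0$ with $s\le T$. By \eqref{virial}, $|xv|_2\le R\mu/2+C$. So the $L^2$ norm of $v$ outside $B_R$ is at most $\mu/2+C$, and its norm on $B_R$ is at least $\mu/2-C$. Since $|\nabla G(z)|\ge1$ a.e.\ on $B_R$,
\[
|\nabla((1-iG(z))v)|_2\ge|v\nabla G(z)|_2-3|\nabla v|_2\ge\mu/2-C .
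\]
By \eqref{first} and $\mathbb P(\tau\le T)=1-e^{-T}$, we conclude that $\E\sup_{t\le T}\CH(u(t))\to\infty$.
\end{example}

\begin{example}[The first half of $C_4$]\label{exC}
Let $d$ and $\alpha$ be arbitrary, and let $\chi\in C_c^\infty(B_2)$ be real and equal to $1$ on $B_1$. Take $u_0=\phi$ and $\nu=\sum_{k\ge1}k^{-6}\delta_{y_k}$, where
\[
y_k(x)=\chi(x)\big(2\pi k^2+\operatorname{dist}(k^3x_1,2\pi k^2\mathbb Z)\big)^{1/2}.
\]
We have $|y_k|_\infty\le Ck$ and $|y_k|_Y\le Ck^2$, so $C_0,\dots,C_3$ are finite. The function $g$ is bounded, so the second half of $C_4$ is finite too. On $B_1$ we have $G(y_k)=1-\cos(k^3x_1)$.

Let $v\in L^2$ be not a.e.\ zero on $B_1$, and choose $\psi\in C_c^\infty(B_1)$ with $\int v\psi\ne0$. By the Riemann--Lebesgue lemma,
\[
\int v\,G(y_k)\,\psi\,e^{ik^3x_1}\,dx\to-\frac12\int v\psi\,dx,
\]
whereas $|\psi e^{ik^3x_1}|_{H^{-\gamma}}\le Ck^{-3\gamma}$ for $\gamma\ge0$. Thus $|vG(y_k)|_{H^\gamma}\ge ck^{3\gamma}$ for large $k$, and
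\begin{equation}\label{div}
\int_Z|vG(z)|_{H^\gamma}^2\,\nu(dz)=\infty,\qquad\tfrac56\le\gamma\le1 .
\end{equation}

This applies to $v=S(s)u_0$ for all small $s$. By \eqref{first} and \eqref{div} with $\gamma=1$,
\[
\E\big[|\nabla u(\tau)|_2^2;\ \tau\le T/2\big]=\infty .
\]
So the left-hand side of (2) is infinite.

If $\alpha=1$, the left-hand side of (3) is infinite as well. Indeed, then $S(t)=e^{i\lambda t}\CT(t)$, and $|x\CT(t)w|_2\ge2t|\nabla w|_2-|xw|_2$. If $\tau\le T/2$ and there is no further jump up to time $T$, this gives $|xu(T)|_2\ge T|\nabla u(\tau)|_2-C$. Given $(\zeta,\tau)$, the absence of a further jump has probability at least $e^{-T\nu(Z)}$.

Finally, by \eqref{div}, no path that is right continuous in $L^2$ and starts at $u_0$ can satisfy \eqref{square} with the $H^\gamma$ norm when $\gamma\ge\frac56$.
\end{example}

\begin{example}[The second half of $C_4$]
Let $\alpha>3$, $u_0=\phi$ and $g(\xi)=i(\sqrt{1+\xi^2}-1)$. Let $\nu$ be the image of the measure $a^{-\alpha-2}da$ on $[1,\infty)$ under $a\mapsto ae^{-|x|^2}$. The moments $C_0,\dots,C_3$ are finite. Since $g'$ is bounded, so is the first half of $C_4$. But $|1-ig(\xi)|\ge|\xi|$ and $\int_1^\infty a^{\alpha+1}a^{-\alpha-2}\,da=\infty$. Hence \eqref{first} gives $\E[\,|u(\tau)|_p^p;\ \tau\le T]=\infty$, and the left-hand side of (2) is again infinite.
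\end{example}

\end{document}
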